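\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\gamma}
\newcommand{\wF}{\widetilde F}
\newcommand{\Xm}{X^{(-\theta)}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\argmin}{Argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\title{A Short Convergence Proof for\\ Unconstrained Recursive Importance Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lemaire and Pag\`es that their Robbins-Monro procedure for importance sampling converges almost surely to a minimizer of the variance, with no projection and no uniqueness assumption. Existing arguments follow the distance from the iterates to a dense family of minimizers, or to a randomly selected one. We follow the distance to \emph{one} fixed point, taken in the relative interior of the set of minimizers. Its dissipation dominates the whole drift parallel to that set, so that one application of Doob's theorem concludes. The variance is never differentiated, and the integrability assumptions made for that purpose are removed.

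The theorem is proved in full for translations of a log-concave density. The same argument is then applied to the Esscher transform and to diffusions.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification: 65C05, 62L20, 60G42.}

\section{Introduction}

Importance sampling turns the Monte Carlo evaluation of
\[
m=\E[F(X)]
\]
into an optimization problem. Let $X$ have an everywhere positive density $p$ on $\R^d$. Throughout, $F$ is a Borel function with $0<\E[F^2(X)]<+\infty$. Sampling from another positive density $p_\theta$, where $\theta\in\R^q$ and $p_0=p$, and weighting by $p/p_\theta$ gives an unbiased estimator of $m$. Its variance is $V(\theta)-m^2$, where
\begin{equation}\label{V}
V(\theta)=\E\Big[F^2(X)\frac{p(X)}{p_\theta(X)}\Big].
\end{equation}
One may search for a minimizer of $V$ by a Robbins-Monro procedure
\begin{equation}\label{RM}\tag{RM}
\theta_{n+1}=\theta_n-\g_{n+1}H(\theta_n,\xi_{n+1}),\qquad n\ge0 .
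\end{equation}
Here and below, the $\xi_n$ are independent copies of a random element $\xi$, the initial value $\theta_0$ is square integrable and independent of them, and the deterministic steps $\g_n\ge 0$ satisfy
\[
\sum_{n\ge1}\g_n=+\infty,\qquad \sum_{n\ge1}\g_n^2<+\infty .
\]
Stability is usually obtained from the non-explosion condition
\begin{equation}\label{NEC}\tag{NEC}
\forall\,\theta\in\R^q,\qquad \E\big[|H(\theta,\xi)|^2\big]\le C(1+|\theta|^2).
\end{equation}

The obvious estimator of $\nabla V$ grows too fast for \eqref{NEC}, which led Arouna~\cite{ARO} to use the repeated truncations of Chen and Zhu~\cite{CZ}. Lemaire and Pag\`es~\cite{LP} showed that truncation can be avoided. They change the sampling measure once more and damp the estimator by an explicit function of $\theta$. Their main theorem, \cite[Theorem~2]{LP}, states that for translations of a log-concave density the resulting procedure converges $a.s.$ to an $\argmin V$-valued random variable. (We use the numbering of the arXiv version.) Its proof has an analytic part, in which $V$ is differentiated under the expectation sign, and a probabilistic part, \cite[Theorem~1]{LP}, whose difficulty is that $\argmin V$ may contain many points.

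We know of two ways of handling this difficulty. The first is that of \cite{LP} and of the theory of stochastic quasi-Fej\'er sequences (see \cite{ERM,CP}, and \cite{MAD} for a recent use). A supermartingale argument of Robbins-Siegmund type~\cite{RS} shows that $|\theta_n-z|$ converges for each minimizer $z$, outside a null set depending on $z$. One then passes to a countable dense set of minimizers, extracts a random subsequence, and compares the cluster points. The second is due to Pischke and Powell~\cite{PP}. They choose a random minimizer near the current iterate by measurable selection, and combine Ville's inequality with a modulus of regularity in mean to obtain a Cauchy sequence. This also gives rates, in general metric spaces.

In this paper we show that a single deterministic minimizer suffices, if it is well chosen. Put the origin in the relative interior of $\argmin V$. Let $\Pi$ be the orthogonal projection on the span of this set, and let $h(\theta)=\E[H(\theta,\xi)]$. The mean reversion inequality $\ps{\theta-z,h(\theta)}\ge0$, tested on a small ball of minimizers $z$ of radius $r$, becomes
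\[
r\,|\Pi h(\theta)|\le\ps{\theta,h(\theta)} .
\]
The right-hand side is the rate at which $|\theta_n|^2$ is dissipated. Hence $|\theta_n|^2$ and $\Pi\theta_n$ both have a summable drift, and converge. By Pythagoras' theorem, $|\theta_n-\Pi\theta_n|$ converges too, and its limit can only be $0$. The analytic part is replaced by the integration of one tangent inequality.

These ideas have antecedents. It is classical that a deterministic sequence which is Fej\'er monotone with respect to a set with an interior point has finite length (see \cite[Chapter~5]{BC}). We apply that observation to the tangential part of the mean field only, and we have not seen it used in this way for stochastic approximation. The use of a subgradient inequality is standard in stochastic convex optimization (see \cite{ERM}, and \cite{RB} for a convex programming view of importance sampling). The algorithms, the changes of measure and the bounds on the weights come from \cite{LP}. We prove again what we need of them, and no result of \cite{LP} is assumed.

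The paper is organized as follows. Section~\ref{target} sets up the two tools, and Section~\ref{translation} derives the main result, Theorem~\ref{main}. These two subsections and the Appendix form the complete proof. Sections~\ref{esscher} and~\ref{diffusion} treat the Esscher transform and diffusions, and Section~\ref{remarks} collects some comments.

\smallskip
\noindent{\sc Notations:} $\bullet$ $|\cdot|$ and $\ps{\cdot,\cdot}$ are the Euclidean norm and inner product, and $\|\cdot\|_s$ is the norm of $L^s(\P)$.

\noindent$\bullet$ The letter $C$ stands for finite positive constants which do not depend on $\theta$, $x$ or $n$.

\section{The finite-dimensional framework}

\subsection{Aiming at $\argmin V$}\label{target}

\begin{Thm}\label{ThmRM}
Let $H$ be a measurable $\R^q$-valued function satisfying \eqref{NEC}, and set $h(\theta)=\E[H(\theta,\xi)]$. Let $\T\subset\R^q$ be a nonempty closed convex set such that, for every $z\in\T$,
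\begin{equation}\label{MR}\tag{MR}
\begin{array}{l}
\theta\mapsto\ps{\theta-z,h(\theta)}\ \text{ is nonnegative on }\R^q\\
\text{and bounded away from $0$ on each compact set disjoint from }\T .
\end{array}
\end{equation}
Then the sequence \eqref{RM} converges $a.s.$, and in $L^s(\P)$ for $0<s<2$, to a square integrable $\T$-valued random variable.
\end{Thm}

The proof is in the Appendix.

\head{Remark.} This contains \cite[Theorem~1]{LP}. There $h$ is continuous, $\T=\{h=0\}$ is (tacitly) nonempty, and $\ps{\theta-z,h(\theta)}>0$ for $z\in\T$, $\theta\notin\T$. Continuity gives \eqref{MR} and shows that $\T$ is closed. It is also convex: if $z,z'\in\T$ and $\theta=tz+(1-t)z'\notin\T$ with $0<t<1$, then $0=t\ps{\theta-z,h(\theta)}+(1-t)\ps{\theta-z',h(\theta)}>0$, which is absurd.

\medskip
In all our applications the function to be minimized has the form
\[
V(\theta)=\E\big[F^2(X)e^{\Phi(\theta)}\big],
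\]
where $\Phi:\R^q\to\R$ is a random convex function with $\Phi(0)=0$. We write $\nabla\Phi(\theta)$ for its gradient, or for a measurable choice of subgradient.

\begin{Pro}\label{tangent}
Assume that, for every $\theta\in\R^q$,
\begin{equation}\label{mean}
h(\theta)=\rho(\theta)\,\E\big[F^2(X)e^{\Phi(\theta)}\nabla\Phi(\theta)\big],
\end{equation}
where the expectation converges absolutely and $\rho>0$ is bounded away from $0$ on bounded sets. Then $V$ is finite, convex and continuous. If $\T=\argmin V$ is nonempty, it is closed and convex and satisfies \eqref{MR}.
\end{Pro}

\noindent{\bf Proof.} The convex function $e^\Phi$ lies above its tangents:
\[
e^{\Phi(\theta)}\le e^{\Phi(z)}+\ps{\theta-z,\,e^{\Phi(\theta)}\nabla\Phi(\theta)} .
\]
Multiplying by $F^2(X)$ and taking expectations gives
\begin{equation}\label{sub}
V(\theta)\le V(z)+\frac{\ps{\theta-z,h(\theta)}}{\rho(\theta)},\qquad \theta,z\in\R^q .
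\end{equation}
With $z=0$, this shows that $V$ is finite. As an average of convex functions, $V$ is convex, hence continuous. For $z\in\argmin V$, \eqref{sub} reads $\ps{\theta-z,h(\theta)}\ge\rho(\theta)(V(\theta)-\min V)$, which yields \eqref{MR}.\cqfd

Thus a procedure converges to a minimizer of $V$ as soon as three points are checked: the \emph{growth} condition \eqref{NEC}, the form \eqref{mean} of the \emph{mean field}, and the \emph{existence of a minimizer}.

\subsection{Translation of the mean for a log-concave density}\label{translation}

Let $q=d$ and $p_\theta(x)=p(x-\theta)$, where $p$ is log-concave and tends to $0$ at infinity. Then $X$ has moments of every order. Indeed, if $p\le p(0)/e$ on the sphere of radius $R$, concavity along rays gives $p(x)\le p(0)e^{-|x|/R}$ for $|x|\ge R$. Set $S=\nabla p/p$. (If $p$ is not differentiable everywhere, let $S$ be any Borel supergradient of $\log p$.)

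As in \cite{LP}, we assume that for some $a\in[1,2]$ and $\delta>0$,
\begin{equation}\label{Ha}\tag{$\mathcal H_a$}
|S(x)|=O(|x|^{a-1})\ \text{ as }|x|\to\infty,\qquad x\mapsto\log p(x)+\delta|x|^a\ \text{ is convex},
\end{equation}
and that for some $c>0$ and some Borel function $\wF:\R^d\to\R_+$,
\begin{equation}\label{Hc}\tag{$\mathcal H_c$}
|F|\le\wF,\qquad \wF(x+y)\le C(1+\wF(x))^c(1+\wF(y))^c,\qquad \E\big[|X|^{2(a-1)}\wF(X)^{4c}\big]<+\infty .
\end{equation}
The procedure involves the weight and the damping factor
\[
w(\theta,x)=\frac{p^2(x-\theta)}{p(x)\,p(x-2\theta)},\qquad
\rho(\theta)=\frac{e^{-2\delta|\theta|^a}}{1+\wF(-\theta)^{2c}} .
\]

\begin{Lem}\label{bounds}
$(a)$ For all $\theta,x\in\R^d$, $w(\theta,x)\le e^{2\delta|\theta|^a}$.

\noindent$(b)$ The function $\wF$ is bounded on bounded sets.
\end{Lem}

\noindent{\bf Proof.} $(a)$ Put $u=x-\theta$. The midpoint convexity of $\log p+\delta|\cdot|^a$ gives
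\[
\log w(\theta,x)\le\delta\big(|u+\theta|^a+|u-\theta|^a-2|u|^a\big).
\]
Since $t\mapsto t^{a/2}$ is concave and subadditive, $|u+\theta|^a+|u-\theta|^a\le2(|u|^2+|\theta|^2)^{a/2}\le2|u|^a+2|\theta|^a$.

\smallskip\noindent
$(b)$ This is the classical argument for measurable subadditive functions \cite[Chapter~VII]{HP}. Given $R$, choose $M$ so that $B=\{y:|y|\le R+1,\ \wF(y)>M\}$ has less than half the volume of the unit ball. If $|x|\le R$, some $y$ in the unit ball lies outside $B\cup(x-B)$. Then $\wF(y)\le M$ and $\wF(x-y)\le M$, so $\wF(x)\le C(1+M)^{2c}$.\cqfd

\begin{Thm}[Main theorem]\label{main}
Assume \eqref{Ha} and \eqref{Hc}, and set
\[
H(\theta,x)=\rho(\theta)\,F^2(x-\theta)\,w(\theta,x)\,S(x-2\theta).
\]
Then $\argmin V$ is nonempty and compact, and the procedure \eqref{RM} with $\xi=X$ converges $a.s.$ to an $\argmin V$-valued random variable. In particular, the limit is square integrable.
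\end{Thm}

\noindent{\bf Proof.} -- {\em Growth.} The gradient of a finite concave function is locally bounded. So \eqref{Ha} gives $|S(x)|\le C(1+|x|)^{a-1}$ on $\R^d$, whence $|S(x-2\theta)|\le C(1+|x|)^{a-1}(1+|\theta|)$. By \eqref{Hc}, $F^2(x-\theta)\le C(1+\wF(x))^{2c}(1+\wF(-\theta)^{2c})$. With Lemma~\ref{bounds}$(a)$, we get
\[
|H(\theta,x)|\le C(1+|\theta|)\,G(x),\qquad G(x)=(1+\wF(x))^{2c}(1+|x|)^{a-1}.
\]
The function $G$ is bounded on the unit ball by Lemma~\ref{bounds}$(b)$, and $G^2(x)\le C|x|^{2(a-1)}\wF(x)^{4c}+C|x|^2$ outside it. Hence $G(X)\in L^2(\P)$ and \eqref{NEC} holds.

\smallskip
-- {\em Mean field.} Here $\Phi(\theta)=\log p(X)-\log p(X-\theta)$ is convex, with $\nabla\Phi(\theta)=S(X-\theta)$. The substitution $y=x-\theta$ in the absolutely convergent integral $\int H(\theta,x)p(x)\,dx$ gives
\[
h(\theta)=\rho(\theta)\int_{\R^d}F^2(y)\,\frac{p(y)}{p(y-\theta)}\,S(y-\theta)\,p(y)\,dy .
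\]
This is \eqref{mean}, and $\rho$ is bounded away from $0$ on bounded sets by Lemma~\ref{bounds}$(b)$.

\smallskip
-- {\em Existence of a minimizer.} As $|\theta|\to\infty$ we have $\Phi(\theta)\to+\infty$, so $V(\theta)\to+\infty$ by Fatou's Lemma. Since $V$ is continuous by Proposition~\ref{tangent}, $\argmin V$ is nonempty and compact. Proposition~\ref{tangent} and Theorem~\ref{ThmRM} conclude.\cqfd

\noindent{\bf Remarks.} $\bullet$ The function $H$ is exactly that of \cite[Theorem~2]{LP}. That theorem also assumes $V(\theta)<+\infty$ for all $\theta$ and $\E[F^2(X)e^{C|X|^{a-1}}]<+\infty$ for all $C$. Neither assumption is needed here.

\noindent$\bullet$ Its statement mentions $a\in(0,2]$, but the case $a<1$ is empty: a concave function whose gradient vanishes at infinity is constant.

\noindent$\bullet$ The proof in \cite{LP} goes through a theorem which requires $h$ to be continuous, whereas \eqref{Hc} allows a discontinuous $\wF$. Lemma~\ref{bounds}$(b)$ and the form of \eqref{MR} cover this case.

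\subsection{Exponential tilting: the Esscher transform}\label{esscher}

Assume that $\psi(\theta)=\log\E[e^{\ps{\theta,X}}]$ is finite on $\R^d$, and let $p_\theta(x)=e^{\ps{\theta,x}-\psi(\theta)}p(x)$. Let $X^{(\theta)}=g(\theta,\xi)$ have density $p_\theta$, with $g$ measurable. The next statement contains \cite[Theorem~3]{LP}.

\begin{Thm}
Assume that $\psi(\theta)-2\psi(\theta/2)\to+\infty$ as $|\theta|\to\infty$, that $\psi-\delta|\cdot|^2$ is concave for some $\delta>0$, and that $|F(x)|\le Ce^{\lambda|x|/4}$ for some $\lambda\ge0$. Then \eqref{RM} with
\[
H(\theta,\xi)=e^{-\frac\lambda2\sqrt d\,|\nabla\psi(-\theta)|}\,F^2(\Xm)\big(\nabla\psi(\theta)-\Xm\big)
\]
converges $a.s.$ to a square integrable $\argmin V$-valued random variable.
\end{Thm}

\noindent{\bf Proof.} -- {\em Growth.} Put $Y=\Xm-\nabla\psi(-\theta)$. The concavity assumption gives
\[
\log\E[e^{\ps{u,Y}}]=\psi(u-\theta)-\psi(-\theta)-\ps{u,\nabla\psi(-\theta)}\le\delta|u|^2 .
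\]
As $|Y|\le\sqrt d\max_j|Y_j|$, it follows that $\E[e^{t|Y|}]\le2d\,e^{\delta dt^2}$ for all $t\ge0$, uniformly in $\theta$. Moreover $0\le D^2\psi\le2\delta I_d$, so $|\nabla\psi(\theta)-\nabla\psi(-\theta)|\le4\delta|\theta|$. Therefore $|H(\theta,\xi)|\le Ce^{\lambda|Y|/2}(4\delta|\theta|+|Y|)$, and \eqref{NEC} holds.

\smallskip
-- {\em Mean field.} Here $\Phi(\theta)=\psi(\theta)-\ps{\theta,X}$ and $(p_{-\theta}/p)(X)=e^{\Phi(\theta)-\psi(\theta)-\psi(-\theta)}$. So \eqref{mean} holds with the positive continuous function $\rho(\theta)=\exp\big(-\frac\lambda2\sqrt d\,|\nabla\psi(-\theta)|-\psi(\theta)-\psi(-\theta)\big)$.

\smallskip
-- {\em Existence of a minimizer.} Write $|F(X)|^{2/3}=(F^2(X)e^{-\ps{\theta,X}})^{1/3}(e^{\ps{\theta,X}/2})^{2/3}$. H\"older's inequality gives $V(\theta)\ge\E[|F(X)|^{2/3}]^3\,e^{\psi(\theta)-2\psi(\theta/2)}$, which tends to $+\infty$.\cqfd

\section{Variance reduction for diffusions}\label{diffusion}

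\subsection{Framework}

Let $W$ be a $k$-dimensional Brownian motion, and let $X$ be the $\R^d$-valued solution on $[0,T]$ of
\begin{equation}\label{SDE}
dX_t=b(t,X^t)\,dt+\sigma(t,X^t)\,dW_t,\qquad X_0=x_0 ,
\end{equation}
where $X^t$ is the path stopped at time $t$. The coefficients are predictable and Lipschitz in the path for the sup norm, uniformly in $t$, and $b(\cdot,0)$, $\sigma(\cdot,0)$ are continuous. The solution is then unique, and $\|X\|_\infty$ has moments of every order.

Let $\varphi(t,x^t)$ be a Borel $k\times l$ matrix whose operator norm is at most $\beta$. Let $e_1,\dots,e_q$ be orthonormal in $L^2([0,T],\R^l)$, and let $\Gamma_t(x)$ be the matrix with columns $\varphi(t,x^t)e_i(t)$. Set
\[
A=\int_0^T\Gamma_t(X)^*\Gamma_t(X)\,dt,\qquad N=\int_0^T\Gamma_t(X)^*\,dW_t,\qquad
\Phi(\theta)=\tfrac12\ps{\theta,A\theta}-\ps{\theta,N},
\]
so that $0\le A\le\beta^2I_q$. The importance sampling estimator obtained by adding the drift $\sigma\Gamma\theta$ has second moment $V(\theta)=\E[F^2(X)e^{\Phi(\theta)}]$, $\theta\in\R^q$.

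As in \cite{LP}, we suppose given a strong solution $\Xm$ of \eqref{SDE} with $b$ replaced by $b-\sigma\Gamma\theta$. Let $A^\theta$ and $N^\theta$ be defined as $A$ and $N$, with $\Xm$ in place of $X$. All three are taken jointly measurable in $(\theta,W)$. Novikov's condition holds since $A^\theta$ is bounded. By Girsanov's theorem \cite[Chapter~VIII]{RY}, under the density $\exp(\ps{\theta,N^\theta}-\frac12\ps{\theta,A^\theta\theta})$ the process $\Xm$ solves \eqref{SDE} for the Brownian motion $W-\int_0^\cdot\Gamma_t(\Xm)\theta\,dt$. Uniqueness in law then gives, for Borel $f\ge0$,
\begin{equation}\label{Gir}
\E\big[f(\Xm,A^\theta,N^\theta)\big]=\E\big[D_\theta\,f(X,A,N+A\theta)\big],\qquad D_\theta=e^{-\ps{\theta,N}-\frac12\ps{\theta,A\theta}} .
\end{equation}

\subsection{Convergence of the algorithm}

\begin{Thm}\label{ThmDiff}
Assume that $|F(x)|\le C(1+\|x\|_\infty^\lambda)$ for some $\lambda>0$, and let $\eta>0$. Set
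\[
\rho(\theta)=e^{-(\beta^2+\eta)|\theta|^2}\qquad\text{or, if $\sigma$ is bounded,}\qquad \rho(\theta)=\frac{e^{-\beta^2|\theta|^2}}{1+|\theta|^{2\lambda+\eta}} .
\]
Then \eqref{RM} with $\xi=W$ and
\[
H(\theta,W)=\rho(\theta)\,F^2(\Xm)\,e^{\ps{\theta,A^\theta\theta}}\big(2A^\theta\theta-N^\theta\big)
\]
converges $a.s.$ to a square integrable $\argmin V$-valued random variable.
\end{Thm}

\noindent{\bf Remark.} This is a variant of \cite[Theorem~4]{LP}, with a different normalization. In the arXiv statement the norms in the exponentials are not squared, and the damping factor for bounded $\sigma$ depends on the simulated path. The mean field is then not in general a multiple of $\nabla V$, and we make no claim about that version.

\head{Proof.} -- {\em Growth.} The H\"older and Burkholder-Davis-Gundy inequalities give
\[
\|H(\theta,W)\|_2\le C\rho(\theta)\,e^{\beta^2|\theta|^2}(1+|\theta|)\,\|F^2(\Xm)\|_4 .
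\]
If $\sigma$ is bounded, Gronwall's Lemma gives $\|\Xm\|_\infty\le C\big(1+|\theta|+\sup_t|\int_0^t\sigma\,dW|\big)$, so the last factor is at most $C(1+|\theta|^{2\lambda})$. In general, \eqref{Gir} and H\"older's inequality give, for $s>1$,
\[
\E[F^8(\Xm)]\le C_s\|D_\theta\|_s\le C_s\,e^{(s-1)\beta^2|\theta|^2/2}.
\]
Taking $s$ close to $1$, the last factor is at most $Ce^{\eta|\theta|^2}$. In both cases \eqref{NEC} holds.

\smallskip
-- {\em Mean field.} Since $D_\theta e^{\ps{\theta,A\theta}}=e^{\Phi(\theta)}$ and $\nabla\Phi(\theta)=A\theta-N$, \eqref{mean} follows from \eqref{Gir}.

\smallskip
-- {\em Existence of a minimizer.} Let $M=\E[|F(X)|^{2/3}A]$. Since $\E[D_{-\theta/2}]=1$, H\"older's inequality gives
\[
V(\theta)^{1/3}\ge\E\big[(F^2(X)e^{\Phi(\theta)})^{1/3}D_{-\theta/2}^{2/3}\big]
=\E\big[|F(X)|^{2/3}e^{\ps{\theta,A\theta}/12}\big]\ge\tfrac1{12}\ps{\theta,M\theta}.
\]
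So $V$ attains a minimum on $(\Ker M)^\perp$. If $v\in\Ker M$, then $a.s.$ on $\{F(X)\ne0\}$ we have $Av=0$. There we also have $\ps{v,N}=0$, because a continuous martingale is constant where its bracket vanishes. Hence $V(\cdot+v)=V$, and this minimum is global.\cqfd

\section{Additional remarks}\label{remarks}

\subsection{Several minimizers do occur}

Theorem~\ref{main} cannot be reduced to the case of a unique minimizer. Let $B$ be the closed unit ball, and let $p$ be proportional to $e^{-\dist(x,B)^2/2}$. Then \eqref{Ha} holds with $a=2$ and $\delta=1/2$, because $|x|^2-\dist(x,B)^2=\sup_{y\in B}(2\ps{x,y}-|y|^2)$ is convex. Let $F$ be the indicator function of $\frac12B$, and $\wF=1$. Then $V(\theta)$ is minimal exactly when $\frac12B-\theta\subset B$, so that $\argmin V=\frac12B$.

\subsection{What the proof uses}

The only convergence theorem behind Theorem~\ref{main} is Doob's, which also underlies the proof in \cite{LP}. It is applied once, to one vector martingale. There is no countable dense set of minimizers and no comparison of cluster points, as in \cite{LP,CP}. There is no measurable selection, maximal inequality or modulus of regularity, as in \cite{PP}. On the analytic side, \eqref{sub} replaces the domination argument, the differentiability of $V$ and the continuity of $h$.

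The choice of the origin uses the finite dimension of the parameter space, a restriction shared by all the procedures of \cite{LP}. Unlike \cite{PP}, we obtain no rate of convergence.

\section{Appendix: proof of Theorem~\ref{ThmRM}}

We rely on two textbook facts. A nonempty convex subset of $\R^q$ has an interior point relative to its affine hull \cite[Theorem~6.2]{ROC}. A martingale bounded in $L^1$ converges $a.s.$ to a finite limit (Doob's theorem, \cite[Section~11.5]{WIL}).

\head{Proof.} {\sc Step 1} ({\em Choice of the origin}). A translation of the parameter changes only the constant in \eqref{NEC}. So we may assume that $0$ is a relative interior point of $\T$. There are then a linear subspace $L$, possibly $\{0\}$, and $r>0$ such that
\[
\{z\in L:|z|\le r\}\subset\T\subset L .
\]
Let $\Pi$ be the orthogonal projection on $L$, and set $\kappa(\theta)=\ps{\theta,h(\theta)}$. By \eqref{MR}, $\ps{z,h(\theta)}\le\kappa(\theta)$ for every $z\in\T$. Maximizing over the above ball gives
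\begin{equation}\label{key}
r\,|\Pi h(\theta)|\le\kappa(\theta),\qquad\theta\in\R^q .
\end{equation}

\noindent{\sc Step 2} ({\em A summable drift}). Let $\F_n=\sigma(\theta_0,\xi_1,\dots,\xi_n)$. By \eqref{NEC} and induction, $\theta_n\in L^2(\P)$. Moreover,
\begin{align}
\E\big[|\theta_{n+1}|^2-|\theta_n|^2\,\big|\,\F_n\big]&=-2\g_{n+1}\kappa(\theta_n)+R_n,\qquad 0\le R_n\le C\g_{n+1}^2(1+|\theta_n|^2),\label{d1}\\
\E\big[\Pi\theta_{n+1}-\Pi\theta_n\,\big|\,\F_n\big]&=-\g_{n+1}\Pi h(\theta_n).\label{d2}
\end{align}
Since $\kappa\ge0$, \eqref{d1} shows that $u_n=1+\E[|\theta_n|^2]$ satisfies $u_{n+1}\le(1+C\g_{n+1}^2)u_n$. So $(u_n)$ is bounded and $\sum_n\E[R_n]<+\infty$. Summing the expectations in \eqref{d1} then gives
\begin{equation}\label{sum}
2\sum_{n\ge0}\g_{n+1}\E[\kappa(\theta_n)]\le u_0+\sum_{n\ge0}\E[R_n]<+\infty .
\end{equation}
The vector $Y_n=(|\theta_n|^2,\Pi\theta_n)$ is therefore bounded in $L^1$. By \eqref{key}--\eqref{sum}, its drift $\Delta_n=\E[Y_{n+1}-Y_n\,|\,\F_n]$ satisfies $\sum_n\E[|\Delta_n|]<+\infty$. Thus $\sum_n\Delta_n$ converges $a.s.$, and $Y_n-\sum_{j<n}\Delta_j$ is a martingale bounded in $L^1$. By Doob's theorem, $Y_n$ converges $a.s.$

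\medskip
\noindent{\sc Step 3} ({\em Conclusion}). Almost surely, $Y_n$ converges and $\sum_n\g_{n+1}\kappa(\theta_n)<+\infty$. Fix such an outcome. The sequence $(\theta_n)$ is bounded, and since $\sum_n\g_n=+\infty$, \eqref{MR} with $z=0$ prevents it from eventually staying in a compact set disjoint from $\T$. So $\liminf_n\dist(\theta_n,\T)=0$. Now, as $\T\subset L$,
\[
|\theta_n|^2-|\Pi\theta_n|^2=|\theta_n-\Pi\theta_n|^2\le\dist(\theta_n,\T)^2 .
\]
The left-hand side converges, so its limit is $0$. Hence $\theta_n$ converges to $\theta_\infty=\lim_n\Pi\theta_n$, and $\theta_\infty\in\T$ because $\T$ is closed.

Finally, $(\theta_n)$ is bounded in $L^2(\P)$. This gives $\theta_\infty\in L^2(\P)$ by Fatou's Lemma, and convergence in $L^s(\P)$ for $s<2$ by uniform integrability.\cqfd

\begin{thebibliography}{99}
\small
\bibitem{ARO} B.~Arouna, Adaptative Monte Carlo method, a variance reduction technique, {\em Monte Carlo Methods Appl.} {\bf 10} (2004), 1--24.
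\bibitem{BC} H.~H.~Bauschke and P.~L.~Combettes, {\em Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed., Springer, 2017.
\bibitem{CZ} H.-F.~Chen and Y.-M.~Zhu, Stochastic approximation procedures with randomly varying truncations, {\em Sci. Sinica Ser. A} {\bf 29} (1986), 914--926.
\bibitem{CP} P.~L.~Combettes and J.-C.~Pesquet, Stochastic quasi-Fej\'er block-coordinate fixed point iterations with random sweeping, {\em SIAM J. Optim.} {\bf 25} (2015), 1221--1248.
\bibitem{ERM} Yu.~M.~Ermol'ev, On the method of generalized stochastic gradients and quasi-Fej\'er sequences, {\em Cybernetics} {\bf 5} (1969), 208--220.
\bibitem{HP} E.~Hille and R.~S.~Phillips, {\em Functional Analysis and Semi-Groups}, Amer. Math. Soc., 1957.
\bibitem{LP} V.~Lemaire and G.~Pag\`es, Unconstrained recursive importance sampling, {\em Ann. Appl. Probab.} {\bf 20} (2010), 1029--1067; arXiv:0807.0762.
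\bibitem{MAD} J.~I.~Madariaga, Convergence of the iterates of the stochastic proximal gradient method, arXiv:2604.13388, 2026.
\bibitem{PP} N.~Pischke and T.~Powell, Convergence guarantees for stochastic algorithms solving non-unique problems in metric spaces, arXiv:2605.06129, 2026.
\bibitem{RY} D.~Revuz and M.~Yor, {\em Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{RS} H.~Robbins and D.~Siegmund, A convergence theorem for non negative almost supermartingales and some applications, in {\em Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.
\bibitem{ROC} R.~T.~Rockafellar, {\em Convex Analysis}, Princeton University Press, 1970.
\bibitem{RB} E.~K.~Ryu and S.~P.~Boyd, Adaptive importance sampling via stochastic convex programming, arXiv:1412.4845, 2014.
\bibitem{WIL} D.~Williams, {\em Probability with Martingales}, Cambridge University Press, 1991.
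\end{thebibliography}

\end{document}
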